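\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Mr{\mathcal{M}^O_{\text{refl}}}
\def\Pf{\mathcal{P}^O_{\text{refl}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Almost Sure Convergence to Equilibrium in\\ Arbitrary Computable Unknown Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wyeth, Hutter, Leike and Taylor construct limit-computable strategies that approach equilibrium, in probability, in every unknown computable game. We obtain almost sure convergence, with no restriction on the growth of the players' horizons. Already for one player this refutes a tentative conjecture of Cohen, Catt and Hutter. Our strategies can be chosen within any prescribed $\eta>0$ of Bayes-optimal after every history, whereas $\eta=0$ is impossible. They can be computed from any oracle of PA degree, and hence from a low one. When the players can observe a public random signal, we determine the necessary computing power exactly. Every uniformly computable class of games can then be learned with no oracle at all, and the class of all computable games can be learned from an oracle if and only if that oracle is high or of PA degree.
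\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study players who take part in one infinitely long game without being told its rules. Each sees only his own actions, observations and rewards. Wyeth, Hutter, Leike and Taylor \cite{WHLT25}, building on \cite{LTF16}, showed that such players can approach equilibrium. They give limit-computable Thompson sampling strategies such that, in every computable game, the probability that each player is using an $\eps$-best response at time $t$ tends to one. This guarantee permits infinitely many large mistakes on almost every path of play, and Thompson sampling can indeed make them \cite{LLOH16}. Almost sure guarantees in this generality have so far required a bounded effective horizon \cite{CCH19,KL26}, and it was suspected that this restriction is necessary \cite{CCH19}.

\paragraph{Solution overview.}
A player who never stops experimenting must nevertheless stop expecting to lose much from his experiments. Our player tests a promising hypothesis by following its recommendations, and he abandons the test at a hazard rate proportional to the loss that he believes each recommendation causes. The expected cost of a test is then small at every moment, while the probability of completing it does not depend on how many steps it takes. Section~\ref{sec:single} turns this idea into an algorithm for a single player. In Section~\ref{sec:games} we run the algorithm with a reflective oracle and obtain the main result:
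\begin{quote}
\emph{For arbitrary estimable discount functions there are limit-computable, and even low, strategies that are almost Bayes-optimal after every history and converge to equilibrium almost surely in every computable game.}
\end{quote}
The algorithm tolerates errors in its value estimates. Section~\ref{sec:bell} uses this to replace the reflective oracle by finite plans that are revised at public random times. Section~\ref{sec:imp} gives the corresponding lower bounds.

\paragraph{Contributions.}
Theorem~\ref{thm:main} strengthens the main theorem of \cite{WHLT25} in the same model: convergence is almost sure, the players are approximately rational, and the oracle is low. It rests on Theorem~\ref{thm:single}, which gives a strongly asymptotically optimal strategy for every countable class of environments and every discount function. Theorem~\ref{thm:bayes} shows that approximate rationality cannot be made exact. With public randomization, Theorem~\ref{thm:bell} gives computable strategies for every uniformly computable class of games, and Theorem~\ref{thm:degrees} identifies the oracles that suffice for all computable games. One case of this classification remains open: we do not know whether every high oracle suffices for two or more players without public randomization.

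\section{Mathematical Preliminaries}

\paragraph{Notation.}
The action set $\cA$ and percept set $\cE$ are finite, and each percept carries a rational reward in $[0,1]$. A history at time $t$ is a string $h=h_{<t}=a_1e_1\dots a_{t-1}e_{t-1}$. A strategy $\pi$ specifies probabilities $\pi(a|h)$, and an environment $\nu$ specifies probabilities $\nu(e|ha)$. Together they induce a measure $\nu^\pi$ on infinite histories, with expectation $\E^\pi_\nu$. We put $\nu(h_{<t})=\prod_{u<t}\nu(e_u|h_{<u}a_u)$ and identify environments for which these products agree.

A discount function is a summable sequence $\gamma_t\ge0$. We write $\Gamma_t=\sum_{u\ge t}\gamma_u$ and assume $\Gamma_t>0$ for all $t$, since otherwise there is eventually nothing to optimize. The horizon is \emph{bounded} if for every $\eps>0$ there is an $m$ with $\Gamma_{t+m}\le\eps\Gamma_t$ for all $t$. Geometric discounting has a bounded horizon, and $\gamma_t=t^{-2}$ does not.

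\begin{definition}[value and regret]
For a history $h$ at time $t$, let
\[
V^\pi_\nu(h)=\frac1{\Gamma_t}\E^\pi_\nu\Big[\sum_{u\ge t}\gamma_ur_u\Bigm|h\Big],\qquad
V^*_\nu(h)=\sup_\pi V^\pi_\nu(h),\qquad
R^\pi_\nu(h)=V^*_\nu(h)-V^\pi_\nu(h).
\]
The values $V^\pi_\nu(ha)$ and $V^*_\nu(ha)$ are defined in the same way with $a_t=a$ fixed. A strategy is \emph{strongly asymptotically optimal} in $\nu$ if its regret $R^\pi_\nu(h_{<t})$ tends to zero $\nu^\pi$-almost surely.
\end{definition}

\begin{definition}[computability]
A real function is \emph{$X$-estimable} if a machine with oracle $X$ approximates it to any requested precision, and \emph{estimable} if no oracle is needed. A discount function is estimable if $t\mapsto\Gamma_t$ is. A set $X$ has \emph{PA degree} if it computes a path through every infinite computable binary tree. It is \emph{low} if $X'\le_T\emptyset'$ and \emph{high} if $\emptyset''\le_T X'$.
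\end{definition}

Low sets of PA degree exist by the low basis theorem \cite{JS72}. If $X$ is low, every $X$-estimable function is limit-computable, but $X$ does not compute the halting problem.

We will repeatedly use the dominated convergence theorem for conditional expectations \cite[Sec.~4.6]{Dur19}.

\begin{lemma}[conditional convergence]\label{lem:hunt}
Let $(\cF_t)$ be a filtration and let $Y_t$ be uniformly bounded random variables, not necessarily adapted. If $Y_t\to0$ almost surely, then $\E[Y_t|\cF_t]\to0$ almost surely.
\end{lemma}

\section{The Almost Sure Convergence Problem}

\paragraph{Problem statement.}
We use the model of \cite{WHLT25}. A game for $n$ players is a map $\sigma:(\cA^n\times\cE^n)^*\times\cA^n\to\Delta(\cE^n)$, and it is \emph{computable} if it is estimable. Player $i$ has his own discount function and sees only his own history $h^i_{<t}$. A profile $\pi=(\pi_1,\dots,\pi_n)$ induces a measure $\sigma^\pi$ on plays. The \emph{subjective environment} of player $i$ is given by
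\begin{equation}\label{eq:subj}
\sigma_i(h^i_{<t})=\sum_{(h^l_{<t})_{l\ne i}}\ \prod_{u<t}\Big(\sigma(e_u|h_{<u}a_u)\prod_{l\ne i}\pi_l(a^l_u|h^l_{<u})\Big),
\end{equation}
where symbols without a superscript refer to all players jointly. His history has law $\sigma_i^{\pi_i}$, and he is using an $\eps$-best response at time $t$ if $R^{\pi_i}_{\sigma_i}(h^i_{<t})\le\eps$.

\begin{definition}[convergence to equilibrium]
A profile \emph{converges almost surely} (respectively \emph{in probability}) in $\sigma$ if $R^{\pi_i}_{\sigma_i}(h^i_{<t})\to0$ for every $i$, $\sigma^\pi$-almost surely (respectively in $\sigma^\pi$-probability).
\end{definition}

Thus under almost sure convergence, on almost every path and for every $\eps>0$, there is a time after which all players always use $\eps$-best responses. If the joint history is public, the continuation profile is from then on an $\eps$-Nash equilibrium of the continuation game.

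\paragraph{History of the problem.}
Kalai and Lehrer \cite{KL93} proved an almost sure convergence theorem for Bayes-optimal players in repeated games with perfect monitoring, assuming that their beliefs contain a grain of truth. Noguchi \cite{Nog15} obtained convergence to $\eps$-Nash equilibrium in such games for approximately optimal players. Reflective oracles \cite{FTC15} provide a grain of truth for all computable games. Combined with Thompson sampling \cite{LLOH16}, they give the convergence in probability of \cite{LTF16,WHLT25}.

Almost sure convergence is difficult even for one player. No deterministic strategy achieves it in all computable environments \cite{LH11}, and Thompson sampling can fail already for geometric discounting \cite[Sec.~3.3]{LLOH16}. Cohen, Catt and Hutter \cite{CCH19} gave a strongly asymptotically optimal agent for bounded horizons. They asked about unbounded horizons and tentatively conjectured that no such agent exists for the class of computable environments. More recently, Kim and Lee \cite{KL26} used reflective oracles to obtain almost sure convergence to $\eps$-Nash equilibrium, for a tolerance $\eps$ fixed in advance and for discounting that decays at least geometrically.

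\paragraph{Example.}
Take $\gamma_t=t^{-2}$, and suppose that some hypothesis promises high rewards after $t$ consecutive costly actions. If the hypothesis is false, a player who commits to testing it has large regret while the test is under way. A player who quits with a fixed probability at each step completes the test with probability exponentially small in $t$. However, each step costs only $O(1/t)$ in normalized value. Quitting with probability $\beta$ times this cost keeps the expected remaining loss at about $1/\beta$ or less, and the test is completed with probability $e^{-O(\beta)}$, independently of $t$.

We can now state the main result. Here $\Pf$ denotes the class of strategies computable with a reflective oracle $O$; see Section~\ref{sec:games}.

\begin{theorem}[almost sure convergence to equilibrium]\label{thm:main}
Let $n$ players have arbitrary estimable discount functions, let $\eta>0$ be rational, and let $X$ have PA degree. There are a reflective oracle $O$ and $X$-estimable strategies $\pi_1,\dots,\pi_n\in\Pf$ with the following properties.
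\begin{enumerate}
\item[(a)] The profile converges almost surely in every computable game.
\item[(b)] More generally, $\pi_i$ is strongly asymptotically optimal in every subjective environment formed by an $O$-estimable game and opponents from $\Pf$.
\item[(c)] There is a Bayesian mixture $\xi$, giving positive weight to all of these environments, such that $R^{\pi_i}_\xi(h)\le\eta$ for every $i$ and every history $h$.
\end{enumerate}
In particular, the strategies can be chosen to be estimable from a low set, and hence limit-computable.
\end{theorem}

\section{Asymptotic Optimality for Every Discount Function}\label{sec:single}

This section concerns one player and makes no computability assumptions. Fix environments $\nu_1,\nu_2,\dots$, weights $w_k>0$ summing to one, and $\eta>0$. Define the mixture and the posterior by
\[
\xi(h)=\sum_{k\ge1}w_k\nu_k(h),\qquad w_k(h)=w_k\nu_k(h)/\xi(h).
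\]
We only consider histories with $\xi(h)>0$. It is convenient to set $\nu_0=\xi$ and $w_0(h)=1$. For every strategy $\pi$ and continuation $x$ of $h$, Bayes' rule gives
\begin{equation}\label{eq:bayes}
w_k(h)\,\nu_k^\pi(x|h)=w_k(hx)\,\xi^\pi(x|h).
\end{equation}
In this section the reward $r_t\in[0,1]$ may be any fixed function of $h_{<t}a_te_t$.

\subsection{Value Tables}

The algorithm works from estimates of the optimal action values. For Theorem~\ref{thm:main} these will be exact. Errors are allowed for the sake of Section~\ref{sec:bell}.

\begin{definition}[value table]\label{def:table}
A value table $Q$ assigns a number $Q_k(h,a)\in[0,1]$ to every history $h$ at every time $t$, every action $a$, and every $0\le k\le t$. Its values, gaps and residuals are
\begin{gather*}
V_k(h)=\max_aQ_k(h,a),\qquad g_k(h,a)=V_k(h)-Q_k(h,a),\\
\delta_k(h,a)=w_k(h)\Big(\sum_e\nu_k(e|ha)\frac{\gamma_tr_t+\Gamma_{t+1}V_k(hae)}{\Gamma_t}-Q_k(h,a)\Big).
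\end{gather*}
The table is \emph{accurate} if there are numbers $\theta_t$, bounding the absolute values of all residuals at time $t$, such that
\[
\Theta_t:=\sum_{u\ge t}\theta_u\Gamma_u/\Gamma_t\longrightarrow0.
\]
The \emph{exact table} $Q_k(h,a)=V^*_{\nu_k}(ha)$ is accurate with $\Theta_t=0$.
\end{definition}

Fix an accurate table. The next lemma is a version of the performance difference identity \cite{KL02}.

\begin{lemma}[regret as a sum of gaps]\label{lem:gaps}
Let $h$ be a history at time $t$, and let $0\le k\le t$ satisfy $w_k(h)>0$. For every strategy $\pi$,
\begin{equation}\label{eq:gaps}
w_k(h)\,\bigg|V_k(h)-V^\pi_{\nu_k}(h)-\E^\pi_{\nu_k}\Big[\sum_{u\ge t}\frac{\Gamma_u}{\Gamma_t}g_k(h_{<u},a_u)\Bigm|h\Big]\bigg|\le\Theta_t .
\end{equation}
Consequently $w_k(h)\,|V_k(h)-V^*_{\nu_k}(h)|\le\Theta_t$.
\end{lemma}

\begin{proof}
By definition, on histories possible under $\nu_k$,
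\[
\Gamma_uV_k(h_{<u})=\Gamma_ug_k(h_{<u},a_u)+\E_{\nu_k}\big[\gamma_ur_u+\Gamma_{u+1}V_k(h_{<u+1})\bigm|h_{<u}a_u\big]-\Gamma_u\frac{\delta_k(h_{<u},a_u)}{w_k(h_{<u})}.
\]
Take expectations given $h$ and sum over $u\ge t$. The values telescope, since $\Gamma_u\to0$. By \eqref{eq:bayes},
\[
w_k(h)\,\E^\pi_{\nu_k}\big[|\delta_k(h_{<u},a_u)|/w_k(h_{<u})\bigm|h\big]\le\E^\pi_\xi\big[|\delta_k(h_{<u},a_u)|\bigm|h\big]\le\theta_u .
\]
This proves \eqref{eq:gaps}. The last claim follows because gaps are nonnegative and some strategy only plays actions of gap zero.
\end{proof}

\subsection{The Algorithm}

\paragraph{Algorithm idea.}
Hypothesis $k$ deserves a test when it is both plausible and more optimistic than the mixture. We measure this by its \emph{promise}
\[
D_k(h)=w_k(h)\big(V_k(h)-V_0(h)\big).
\]
Exploring on behalf of optimistic hypotheses is a familiar idea \cite{SH15}, and experiments that may be broken off midway appear in \cite{CCH19}. What frees us from the horizon is that the quitting rate is tied to cost and not to time.

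At time $t$, hypothesis $k$ recommends an action drawn from
\[
p_k(a|h)\ \propto\ \exp\big(-|\cA|\,2^{t+1}g_k(h,a)/\eta\big).
\]
The normalizing constant is at least one, and $ge^{-\lambda g}\le1/\lambda$ for $\lambda>0$. Hence
\begin{equation}\label{eq:soft}
\sum_ap_k(a|h)\,g_k(h,a)\le\eta\,2^{-t-1}.
\end{equation}

There are infinitely many \emph{tests} $j=1,2,\dots$, and smaller indices have priority. Test $j$ concerns hypothesis $\kappa(j)$, where $\kappa$ is computable, $1\le\kappa(j)\le j$, and $\kappa$ takes every positive value infinitely often. Its quitting rate is $\beta_j=6\cdot2^j/\eta$. A run of test $j$ that starts at time $s$ is called the \emph{trial} $(j,s)$. It has a deadline $T=T(j,s)>s$ satisfying
\begin{equation}\label{eq:deadline}
\Gamma_T\le\frac{\Gamma_s}{4j},\qquad\Gamma_{T-1}\ge\frac{\Gamma_s}{8j}.
\end{equation}
To find one, go through $u=s+1,s+2,\dots$, verify for each $u$ one of the inequalities $\Gamma_u<\Gamma_s/(4j)$ and $\Gamma_u>\Gamma_s/(8j)$, and stop at the first verification of the former. This is effective when the discount function is estimable.

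The player holds at most one trial, which is either \emph{live} or \emph{abandoned}. Initially he holds none. An abandoned trial is kept until it expires or is replaced.

\begin{algorithm}[ht]
\caption{Step $t$ of the strategy $\pi_Q$, at history $h$}\label{alg}
\begin{algorithmic}[1]
\State If the current trial has deadline $t$, it expires and is removed.
\State Each test $j\le t$ \emph{calls}, independently, with probability $\min\{1,\max\{0,jD_{\kappa(j)}(h)-1\}\}$.
\State If some test calls, let $j$ be the least one. If there is no current trial, or its test index exceeds $j$, make $(j,t)$ the current trial and declare it live.
\State If the current trial $(j,s)$ is live, draw $a\sim p_{\kappa(j)}(\cdot|h)$. With probability $e^{-\beta_jg_0(h,a)}$ play $a$, and otherwise abandon the trial.
\State If no action has been played, play $a\sim p_0(\cdot|h)$.
\end{algorithmic}
\end{algorithm}

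The algorithm has an internal state, but it defines an ordinary strategy. Given the percepts, the probability of an action string is a finite sum of products of the probabilities in Algorithm~\ref{alg}, and it is positive. We let $\pi_Q(a|h)$ be the ratio of two successive such probabilities. Then $\pi_Q$ and the algorithm induce the same law on histories. Moreover, $\pi_Q(a|h)$ is a continuous function of finitely many table entries and posterior weights, all taken at prefixes of $h$. This function is computable if $\eta$ is rational and the discount function is estimable.

\subsection{Algorithm Correctness}

Let $\Pr$ and $\E$ refer to the algorithm interacting with $\xi$. Let $\cF_t$ be generated by $h_{<t}$ and all random choices up to and including line~3 of step $t$. Each $w_k(h_{<t})$ is a bounded martingale under $\xi^{\pi_Q}$, so it converges almost surely. Put
\[
Z_{j,t}=\sum_{u}\frac{\Gamma_u}{\Gamma_t},\qquad Y_t=\sum_{j\ge1}\frac{Z_{j,t}}{\beta_j},
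\]
where the first sum is over the steps $u\ge t$ at which a trial of test $j$ is abandoned.

\begin{lemma}[trials are cheap]\label{lem:cost}
On every run, $Z_{j,t}\le3$ and hence $Y_t\le\eta/2$. Furthermore,
\[
R^{\pi_Q}_\xi(h_{<t})\le2\Theta_t+\eta2^{-t}+\E[Y_t|h_{<t}].
\]
\end{lemma}

\begin{proof}
After a trial $(j,s)$ starts, the test index of the current trial can only decrease until some trial expires. The trial that expires started no earlier than $s$. By \eqref{eq:deadline}, successive starting times $s<s'$ of test $j$ therefore satisfy $\Gamma_{s'}\le\Gamma_s/4$. Each trial is abandoned at most once, and at most one trial of test $j$ that started before $t$ is abandoned at or after $t$. Thus $Z_{j,t}\le1+(1+\frac14+\frac1{16}+\dots)\le3$, and $Y_t\le\sum_j3/\beta_j=\eta/2$.

By Lemma~\ref{lem:gaps} with $k=0$,
\[
R^{\pi_Q}_\xi(h_{<t})\le2\Theta_t+\E\Big[\sum_{u\ge t}\frac{\Gamma_u}{\Gamma_t}g_0(h_{<u},a_u)\Bigm|h_{<t}\Big].
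\]
Actions played in line~5 contribute at most $\sum_{u\ge t}\eta2^{-u-1}=\eta2^{-t}$, by \eqref{eq:soft}. In line~4, suppose that a trial of test $j$ draws an action with gap $g=g_0(h_{<u},a)$. The expected gap incurred in that line is
\[
ge^{-\beta_jg}\le\big(1-e^{-\beta_jg}\big)/\beta_j ,
\]
and the right side is $1/\beta_j$ times the probability of abandoning the trial. Multiplying by $\Gamma_u/\Gamma_t$ and summing over $u$ bounds the contribution of line~4 by $\E[Y_t|h_{<t}]$.
\end{proof}

\begin{lemma}[trials are informative]\label{lem:finite}
Almost surely, each test starts only finitely many trials.
\end{lemma}

\begin{proof}
We use induction on $j$. Put $k=\kappa(j)$, and let $E_s\in\cF_s$ be the event that the trial $(j,s)$ starts. Consider $s$ so large that $2\Theta_s+\eta2^{-s}\le1/(4j)$, and condition on $\cF_s$ within $E_s$. Write $h=h_{<s}$ and $T=T(j,s)$. Since test $j$ called, $D_k(h)>1/j$.

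Let $\rho$ be the law of the continuation $x=a_se_s\dots a_{T-1}e_{T-1}$ when $p_k$ is followed in $\xi$ from $h$ on. Define
\[
U(x)=\sum_{u=s}^{T-1}\frac{\gamma_ur_u}{\Gamma_s},\qquad
\Delta(x)=w_k(hx)-w_k(h),\qquad
G(x)=\sum_{u=s}^{T-1}g_0(h_{<u},a_u).
\]

We first show that following $p_k$ is likely to move the posterior. Equations \eqref{eq:gaps}, \eqref{eq:soft} and \eqref{eq:deadline} give
\[
w_k(h)\,\E^{p_k}_{\nu_k}[U|h]\ge w_k(h)V_k(h)-\Theta_s-\eta2^{-s}-\frac1{4j},
\qquad
\E_\rho U\le V_0(h)+\Theta_s .
\]
Hence, by \eqref{eq:bayes},
\[
\E_\rho[\Delta U]=w_k(h)\big(\E^{p_k}_{\nu_k}[U|h]-\E_\rho U\big)\ge D_k(h)-\frac1{2j}\ge\frac1{2j}.
\]
As $0\le U\le1$ and $|\Delta|\le1$, it follows that $\rho\big(|\Delta|\ge\frac1{4j}\big)\ge\frac1{4j}$.

Next we bound the total gap. For $s\le u<T$ we have $\Gamma_u/\Gamma_s\ge1/(8j)$. So \eqref{eq:gaps} for the mixture gives $\E_\rho G\le8j(1+\Theta_s)\le16j$, and Markov's inequality gives $\rho(G>128j^2)\le1/(8j)$. The set
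\[
B=\Big\{x:\ |\Delta(x)|\ge\frac1{4j},\ G(x)\le128j^2\Big\}
\]
therefore satisfies $\rho(B)\ge1/(8j)$.

Now run, with the same random choices, a copy of the algorithm in which line~3 is disabled at steps $s+1,\dots,T-1$. The probability that the copy produces $x$ without abandoning the trial is $\rho(x)e^{-\beta_jG(x)}$. It thus produces an element of $B$ with probability at least
\[
c_j:=e^{-128j^2\beta_j}/(8j),
\]
which does not depend on $s$ or $T$. The copy agrees with the real run before step $T$ unless a test of index below $j$ starts a trial at one of those steps. Let $F_s$ be the event that $E_s$ occurs and that either such a trial starts or $|w_k(h_{<T})-w_k(h_{<s})|\ge1/(4j)$. We have shown that, for all large $s$,
\[
\Pr(F_s|\cF_s)\ge c_j\mathbf 1_{E_s}.
\]
By the induction hypothesis and the convergence of the posterior, almost surely only finitely many $F_s$ occur. Lemma~\ref{lem:hunt} gives $\Pr(F_s|\cF_s)\to0$ almost surely, so only finitely many $E_s$ occur.
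\end{proof}

\begin{theorem}[strong asymptotic optimality]\label{thm:single}
For every discount function, countable class $(\nu_k)$, positive prior and accurate table $Q$, the strategy $\pi_Q$ is strongly asymptotically optimal in each $\nu_k$. Moreover, $R^{\pi_Q}_\xi(h)\le\eta+2\Theta_t$ at every history $h$ at time $t$.
\end{theorem}

\begin{proof}
Write $\pi=\pi_Q$. The bound on $R^\pi_\xi$ is immediate from Lemma~\ref{lem:cost}. The following limits hold $\Pr$-almost surely.

By Lemma~\ref{lem:finite}, each $Z_{j,t}$ is eventually zero. Since $Z_{j,t}\le3$ and $\sum_j1/\beta_j<\infty$, we get $Y_t\to0$. Lemmas~\ref{lem:hunt} and~\ref{lem:cost} then give
\begin{equation}\label{eq:rational}
R^\pi_\xi(h_{<t})\to0 .
\end{equation}

Whenever test $j$ calls, the player holds a trial of index at most $j$ after line~3. There are finitely many such trials and each has a deadline, so test $j$ calls finitely often. Thus $D_{\kappa(j)}(h_{<t})<2/j$ for all large $t$. Every $k$ equals $\kappa(j)$ for arbitrarily large $j$, so Lemma~\ref{lem:gaps} yields
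\begin{equation}\label{eq:promise}
\limsup_{t\to\infty}\ w_k(h_{<t})\big(V^*_{\nu_k}(h_{<t})-V^*_\xi(h_{<t})\big)\le0\qquad(k\ge1).
\end{equation}

The bounded martingale $\sum_{k>m}w_k(h_{<t})$ has a limit with expectation $\sum_{k>m}w_k$. These limits decrease in $m$, so they tend to zero as $m\to\infty$. Hence \eqref{eq:promise} remains true after summing over $k$ inside the limit superior. Since $V^\pi_\xi(h)=\sum_{k\ge1}w_k(h)V^\pi_{\nu_k}(h)$, we have
\[
\sum_{k\ge1}w_k(h)R^\pi_{\nu_k}(h)=\sum_{k\ge1}w_k(h)\big(V^*_{\nu_k}(h)-V^*_\xi(h)\big)+R^\pi_\xi(h).
\]
The terms on the left are nonnegative. Together with \eqref{eq:rational}, this shows that $w_k(h_{<t})R^\pi_{\nu_k}(h_{<t})\to0$ for every $k$.

This convergence also holds $\nu_k^\pi$-almost surely, because $\xi^\pi\ge w_k\nu_k^\pi$. Under $\nu_k^\pi$ the process $1/w_k(h_{<t})$ is a nonnegative supermartingale, so it is almost surely bounded. Therefore $R^\pi_{\nu_k}(h_{<t})\to0$.
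\end{proof}

Taking the class of computable environments and the exact table refutes the conjecture of \cite{CCH19}.

\section{Convergence in Unknown Games}\label{sec:games}

To apply Theorem~\ref{thm:single} to a game, we need a class that contains the subjective environments created by the other learners. As in \cite{LTF16,WHLT25}, a reflective oracle provides one.

An oracle $O$ is queried with a probabilistic oracle machine $M$, an input $x$, a rational $c\in[0,1]$ and a symbol $\alpha\in\cA\sqcup\cE$. It answers $1$ with probability $O(M,x,c,\alpha)$ and $0$ otherwise, independently at each call. Let $\lambda^O_M(\alpha|x)$ be the probability that $M$, with oracle $O$ and input $x$, outputs $\alpha$.

\begin{definition}[reflective oracle]\label{def:refl}
The oracle $O$ is reflective if there are numbers $q_M(\alpha|x)\ge\lambda^O_M(\alpha|x)$ such that
\[
\sum_{\alpha\in\cA}q_M(\alpha|x)=\sum_{\alpha\in\cE}q_M(\alpha|x)=1,\qquad
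O(M,x,c,\alpha)=\begin{cases}1&\text{if }c<q_M(\alpha|x),\\0&\text{if }c>q_M(\alpha|x).\end{cases}
\]
The strategies $q_M(a|h)$ form the class $\Pf$, and the environments $q_M(e|ha)$ form the class $\Mr$.
\end{definition}

These are the typed oracles of \cite{WHLT25}, where their existence is proved by extending the argument of \cite{FTC15}. We use two further facts from \cite{WHLT25}. First, $q_M$ is $O$-estimable uniformly in $M$, by binary search. Second, if a machine with access to $O$ estimates a distribution on $\cA$ or on $\cE$ for each input in some set, then some $q_M$ equals that distribution on those inputs. Indeed, let $M$ sample from the distribution by comparing a uniform random number with successively finer estimates.

The next lemma makes explicit the compactness argument behind the limit-computable oracle of \cite{LTF16,WHLT25}.

\begin{lemma}[reflective oracles below a PA degree]\label{lem:pa}
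If $X$ has PA degree, there is a reflective oracle $O$ such that every member of $\Pf$ is $X$-estimable.
\end{lemma}

\begin{proof}
Regard the pair $(O,q)$ as a point of $[0,1]^{\mathbb N}$. The probability that $M$ outputs $\alpha$ within $m$ steps is a polynomial in finitely many coordinates of $O$, computable from $M,x,\alpha,m$. The number $\lambda^O_M(\alpha|x)$ is the supremum of these polynomials. So the violation of any condition in Definition~\ref{def:refl} is an effectively open condition on $(O,q)$. The pairs satisfying the definition thus form a nonempty effectively closed set. Its preimage under coordinatewise binary expansion is the set of paths through an infinite computable binary tree. The set $X$ computes such a path and therefore estimates $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $O$ from Lemma~\ref{lem:pa}. Enumerate $\Mr$ as $\nu_1,\nu_2,\dots$ by enumerating machines, and set $w_k=2^{-k}$. The class contains the environment with uniformly random percepts, so $\xi(h)>0$ for all $h$. The conditionals of $\xi$ and the posterior weights are therefore $O$-estimable.

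Let $Q^i$ be the exact table for player $i$'s discount function. It is $O$-estimable, since backward induction from time $T$ computes an optimal value at time $t$ to within $\Gamma_T/\Gamma_t$. Hence $\pi_i:=\pi_{Q^i}$ is $O$-estimable. It belongs to $\Pf$ and is $X$-estimable.

For an $O$-estimable game and opponents in $\Pf$, the finite sum \eqref{eq:subj} is $O$-estimable. So is the ratio $\sigma_i(hae)/\sigma_i(h)$ whenever its denominator is positive. Thus $\sigma_i\in\Mr$. Theorem~\ref{thm:single} with $\Theta_t=0$ gives (b) and (c), and (a) follows by applying (b) to every player. For the last assertion, take $X$ to be low.
\end{proof}

\section{Computable Strategies with Public Randomization}\label{sec:bell}

The reflective oracle above does two jobs. It enumerates a class containing all computable games, and it resolves the infinite regress in which each player's choice depends on the others' future choices. A public random signal can take over the second job. The players solve a finite problem and discard the solution at a random time. The revision is unlikely at any given moment, so it hardly affects their incentives, yet it almost always comes before the solution runs out. Rare random revisions are also used, for a different purpose, in the hypothesis testing of Foster and Young \cite{FY03}.

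\paragraph{The bell.}
Given estimable discount functions, choose computable times $0=t_0<t_1<t_2<\dots$ such that, for every player,
\begin{equation}\label{eq:times}
\Gamma_{t_{m+1}}\le\Gamma_{t_m}/2\qquad(m\ge1).
\end{equation}
At the end of step $t$ a \emph{bell} rings with probability $b_t$, independently of everything else. Here $b_{t_m}=1/(m+1)$ for $m\ge1$, and $b_t=0$ at all other times. The bell has no effect on the game, but all players hear it as part of their percepts. Regret is measured against deviations that may also depend on the bell.

\begin{theorem}[convergence without a reflective oracle]\label{thm:bell}
Let $X$ be any set, and let $\sigma^1,\sigma^2,\dots$ be a uniformly $X$-estimable sequence of games. For any estimable discount functions there is an $X$-estimable profile, using the bell, that converges almost surely in every $\sigma^k$.
\end{theorem}

For example, with $X=\emptyset$ one estimable profile converges almost surely in all games whose transition probabilities are rational and primitive recursive.

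\begin{proof}
We may assume that $\sigma^1$ gives uniformly random percepts. Put $w_k=2^{-k}$ and $\eta=1$.

\emph{Plans.} A \emph{plan} is a tuple $Q=(Q^1,\dots,Q^n)$ of value tables for play without a bell. It determines strategies and hypotheses by recursion on time. Suppose that all strategies are defined at steps before $t$. Formula \eqref{eq:subj} for $\sigma^k$ defines player $i$'s $k$th hypothesis $\nu^i_k(h)$ for histories at time $t$, and hence his posterior at time $t$. Algorithm~\ref{alg} with table $Q^i$ then defines his strategy at step $t$.

His mixture satisfies $\xi^i(h)\ge\frac12|\cE|^{1-t}$. By induction, the strategies at step $t$ and the posteriors at time $t+1$ are continuous, $X$-computable functions of the entries of $Q$ at times up to $t$. Moreover, $w_k(h)\nu_k(e|ha)=\xi(e|ha)w_k(hae)$. So every residual at time $t$ is a continuous, $X$-computable function of the entries at times up to $t+1$.

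\emph{Revising the plan.} Put $\ell(m)=(m+1)^3$. At the start of play ($m=0$), and whenever the bell rings at a time $t_m$, the players choose a new plan as follows. They keep the entries at times up to $t_m$ and set the entries at times after $t_{\ell(m)}$ to zero. They choose rational values for the remaining entries so that, for all players,
\begin{equation}\label{eq:plan}
|\delta^i_k(h,a)|<2^{-t}\qquad\text{at all times }t_m<t\le t_{\ell(m)}.
\end{equation}
Such values exist. There are finitely many remaining entries, and the map $Q\mapsto Q+\delta(Q)$ on these entries is continuous. By Definition~\ref{def:table}, each new entry is a convex combination of two numbers in $[0,1]$. Brouwer's theorem gives a fixed point, at which the residuals vanish, and all sufficiently close rational points satisfy \eqref{eq:plan}. The inequalities are strict, so a search with oracle $X$ finds such a point.

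All players run the same search and therefore hold the same plan $Q^y$, which depends only on the bell history $y$. Each runs Algorithm~\ref{alg} with the entries and posteriors of the current plan, keeping his internal state across revisions. This defines an $X$-estimable profile.

Call step $t$ \emph{overdue} if the current plan was chosen at $t_m$ and $t>t_{\ell(m)}$. The probability of no ring at any of $t_{m+1},\dots,t_{\ell(m)}$ is
\[
\prod_{l=m+1}^{\ell(m)}\frac{l}{l+1}=\frac{m+1}{\ell(m)+1}\le\frac1{(m+1)^2}.
\]
By the Borel--Cantelli lemmas, almost surely only finitely many plans run out and the bell rings infinitely often. Hence only finitely many steps are overdue.

\emph{Accuracy.} Fix player $i$. Let $\tilde\nu_k$ be his actual subjective environment in $\sigma^k$, including the bell. Revisions never change past entries. Therefore $\tilde\nu_k(h,y)$ is the probability of $y$ times the number $\nu^i_k(h)$ determined by $Q^y$. The posterior that he uses is thus the true posterior for the class $(\tilde\nu_k)$. His strategy is $\pi_{\tilde Q}$ for this class, where $\tilde Q_k((h,y),a)$ is the entry $Q^i_k(h,a)$ of the plan $Q^y$.

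For the analysis, count the rewards at overdue steps as zero. These modified rewards are a function of the player's history, and the change does not affect his behavior. Consider a residual of $\tilde Q$ at time $t$, and split its defining expectation according to whether the bell rings at the end of the step. If it rings, the conditional residual has absolute value at most one. If it does not, the plan is retained. The conditional residual is then below $2^{-t}$ in absolute value by \eqref{eq:plan} when $t$ is not overdue, and it is zero when $t$ is overdue. So we may take $\theta_t=2^{-t}+b_t$. For $t_{m-1}<t\le t_m$, inequality \eqref{eq:times} gives
\[
\Theta_t\le2^{1-t}+\sum_{l\ge m}\frac{2^{m-l}}{l+1}\le2^{1-t}+\frac2{m+1}.
\]
Thus $\tilde Q$ is accurate. By Theorem~\ref{thm:single}, regret for the modified rewards tends to zero almost surely in every $\tilde\nu_k$.

Restoring the true rewards raises the value of any strategy at time $t$ by at most the conditional probability, given the bell history, that some step from $t$ on is overdue. This probability tends to zero almost surely by Lemma~\ref{lem:hunt}. The true regret therefore tends to zero as well.
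\end{proof}

\section{Impossibility Results}\label{sec:imp}

We now ask how much more rational or more computable the players could be. Assume that $\cA$ contains two actions, called $0$ and $1$, and that $\cE$ contains percepts with rewards $0$ and $1$. Fix estimable discount functions and times satisfying \eqref{eq:times}. For $m\ge1$, \emph{block} $m$ consists of the steps $t_m\le t<t_{m+1}$. It carries at least half of the discount weight remaining at $t_m$. In the environments below, rewards before $t_1$ are zero.

\paragraph{Exact rationality.}
The first result shows that $\eta$ cannot be zero in Theorem~\ref{thm:main}, even if the prior is changed. It adapts the examples of \cite{Ors10,LH11} to strategies that may randomize among optimal actions. One player suffices, since every environment is a game in which the other players are irrelevant.

\begin{theorem}[Bayes-optimality prevents almost sure convergence]\label{thm:bayes}
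Let $\xi$ be any mixture that gives positive weight to every computable environment, and let $\pi$ be any strategy that is optimal for $\xi$ at the empty history. Then $\pi$ fails to be strongly asymptotically optimal in some computable environment.
\end{theorem}

\begin{proof}
In the environment $\mu$, the action at $t_m$ determines the rewards in block $m$. Action $0$ is \emph{safe} and makes them independent fair bits. Every other action is \emph{risky} and makes them zero. The environment $\mu_N$ is the same, except that risky actions give reward one throughout each block $m\ge N$. A risky action loses at least $1/4$ of value in $\mu$. The safe action loses at least $1/4$ in $\mu_N$ when $m\ge N$.

Suppose that $\pi$ is strongly asymptotically optimal in all of these environments. Let $S_N$ be the event that it plays safe in every block $m\ge N$. Then $\mu^\pi(S_N)=\mu_N^\pi(S_N)$. By L\'evy's zero--one law, $\pi(0|h_{<t_m})\to1$ almost surely on $S_N$ under $\mu_N^\pi$, so regret does not tend to zero there. Hence $\mu^\pi(S_N)=0$ for all $N$. In $\mu$, therefore, $\pi$ almost surely takes a risky action infinitely often.

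Optimality for $\xi$ implies that $V^\pi_\xi(h_{<t}a_t)=V^\pi_\xi(h_{<t})$ almost surely. As $\mu^\pi\ll\xi^\pi$, the Blackwell--Dubins theorem \cite{BD62} says that their conditional laws merge in total variation, $\mu^\pi$-almost surely. This applies both before and after each action, so
\[
V^\pi_\mu(h_{<t})-V^\pi_\mu(h_{<t}a_t)\to0 .
\]
At every risky action, $V^\pi_\mu(h_{<t}a_t)\le V^*_\mu(h_{<t})-1/4$. Thus $\limsup_tR^\pi_\mu(h_{<t})\ge1/4$ almost surely, a contradiction.
\end{proof}

\paragraph{Computing power.}
It is known that no computable strategy is strongly asymptotically optimal in all computable environments \cite{LH11,CCH19}. The exact requirement turns out to be a condition studied by Jockusch \cite{Joc72}.

\begin{theorem}[oracles for convergence]\label{thm:degrees}
For every $n\ge1$, all estimable discount functions and every set $X$, the following are equivalent.
\begin{enumerate}
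\item[(i)] $X$ is high or has PA degree.
\item[(ii)] Some $X$-estimable profile, which may use the bell, converges almost surely in every computable game.
\item[(iii)] Some $X$-estimable profile, which may use the bell, converges in probability in every computable game.
\end{enumerate}
For $n=1$ the equivalence also holds without the bell. For every $n$, condition (i) is necessary without the bell.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If $X$ has PA degree, use Theorem~\ref{thm:main} and ignore the bell. An independent signal that the others ignore does not raise a player's optimal value.

If $X$ is high, it computes a function $f$ that eventually exceeds every total computable function \cite{Mar66}. Every computable game has a program that, on a history and action vector $x$ and an integer $l$, returns a rational probability vector $v_l$, where $\|v_{l+1}-v_l\|_1\le2^{-l}$ and $v_l\to\sigma(\cdot|x)$. Given any program and any integer $c$, define a game as follows. Run the program on $(x,0),(x,1),\dots$, allowing $f(\langle x,l\rangle)+c$ steps for the input $(x,l)$. Stop when it exceeds this time or returns an invalid output, and use the last valid vector, or the uniform vector if there is none. If this never happens, use the limit. These games are uniformly $X$-estimable. Every computable game occurs among them, because the running time of its program is bounded by $f+c$ for some $c$. Now apply Theorem~\ref{thm:bell}. For $n=1$ one can instead apply Theorem~\ref{thm:single} with the exact table, which is $X$-estimable and needs no bell.

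(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). For a computable binary sequence $z$, consider the following game. Player~1 receives reward one throughout block $m$ if $a^1_{t_m}=z_m$, and zero otherwise. Percepts carry no other information, and those of the other players are constant. His regret at $t_m$ is at least half his conditional probability of not playing $z_m$. Regret is bounded, so convergence in probability implies that the overall probability of $a^1_{t_m}=z_m$ tends to one.

The law of $a^1_{t_m}$ depends only on $z_{<m}$, and it is $X$-estimable from that string. Rounding an estimate gives a total $X$-computable predictor $F$ such that, for every computable $z$, we have $F(z_{<m})=z_m$ for all large $m$. For a finite string $v$, let $z^v$ be the sequence that starts with $v$ and then follows $F$. The sequences $z^v$ are uniformly $X$-computable and include all computable sequences.

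By a theorem of Jockusch \cite{Joc72}, this implies (i). We recall his argument. Fix a $\{0,1\}$-valued partial computable function $\psi$ all of whose total $\{0,1\}$-valued extensions have PA degree. For the $d$th partial computable function $\varphi_d$, define $\psi_d(m)$ by running the computation of $\psi(m)$ in parallel with that of the list $\varphi_d(0),\dots,\varphi_d(m)$. Output $\psi(m)$ if the former finishes first, and $0$ if the latter does. If $\varphi_d$ is total, then $\psi_d$ is total and equals some $z^v$. Otherwise $\psi_d$ coincides with $\psi$ at all large arguments, so any $z^v$ extending it has PA degree. If $X$ does not have PA degree, it follows that $\varphi_d$ is total exactly when some $z^v$ extends $\psi_d$. This condition is $\Sigma^0_2$ relative to $X$. Totality is also $\Pi^0_2$-complete, so $\emptyset''\le_TX'$.

This last implication did not require the presence of the bell, which proves the remaining assertions.
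\end{proof}

\section{Conclusion}

Players in an unknown computable game can converge to equilibrium on almost every path, however quickly their horizons grow. They need to depart from Bayesian rationality, but the departure can be arbitrarily small at every history, and by \eqref{eq:rational} it vanishes over time. With a public random signal, the mutual prediction needed for convergence requires no oracle. The only remaining source of incomputability is the need to cover all computable games.

\paragraph{Future work.}
For two or more players without a public signal, we have shown that PA degree is sufficient and that being high or of PA degree is necessary. Closing this gap would require either simulating the bell through the players' private percepts or finding a game in which this cannot be done. Our players also share an oracle, as those of \cite{WHLT25} do, or else a planning algorithm. It would be interesting to know how much of this agreement is needed.

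\appendix
\section{List of Notation}

\begin{tabbing}
\hspace{0.2\textwidth}\=\kill
$\gamma_t,\ \Gamma_t$ \> discount weight and remaining discount weight\\
$R^\pi_\nu$ \> regret of strategy $\pi$ in environment $\nu$\\
$\sigma_i$ \> subjective environment of player $i$\\
$\nu_k,\ \xi=\nu_0$ \> hypotheses and their mixture\\
$w_k,\ w_k(h)$ \> prior and posterior weights\\
$Q_k,\ V_k,\ g_k,\ \delta_k$ \> table entries, values, gaps and residuals\\
$\theta_t,\ \Theta_t$ \> bound on residuals and its discounted sum\\
$p_k,\ D_k$ \> recommendation and promise of hypothesis $k$\\
$\kappa(j),\ \beta_j$ \> hypothesis and quitting rate of test $j$\\
$T(j,s)$ \> deadline of the trial $(j,s)$\\
$t_m,\ b_t$ \> times at which the bell may ring, and its probability of ringing\\
$\Pf,\ \Mr$ \> strategies and environments computable with the reflective oracle $O$
\end{tabbing}

\end{document}
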